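# Exact simulation of whole max-id sample paths, at a cost independent of the number of sites

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brück showed that a continuous max-infinitely divisible (max-id) process can be simulated exactly at $d$ sites. For continuous margins his algorithm draws $d$ functions on average. We show that the same sampling primitive gives the entire path on a compact set exactly, whenever the process is strictly positive there. If proposals may be conditioned at two sites instead of one, the expected cost falls to $o(d)$ for all continuous margins. Under the Kolmogorov–Chentsov condition it is bounded independently of $d$, even for the whole path. With one site, a cost of order $d$ is necessary on every instance. For Brown–Resnick fields we remove the $o(1)$ from the exponent in the best known complexity bound.

## 1. Introduction

### 1.1 Setting and previous results

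Let $(T,\rho)$ be a locally compact metric space, and let $C_0(T)$ be the set of continuous functions $f:T\to[0,\infty)$ with $f\not\equiv0$. Let $\mu$ be an exponent measure on $C_0(T)$, so that
$$\mu\big(\max_K f>u\big)<\infty\qquad\text{for all compact }K\text{ and }u>0. \tag{1}$$
Let $N$ be a Poisson random measure (PRM) with intensity $\mu$, and put $X=\max_{f\in N}f$. Every continuous max-id process with vertex $0$ has this form [6; 2, Theorem 1]. A *PRM on $B$* means a PRM with intensity $\mu|_B$. As in [2, 4], the *cost* of an algorithm is the number of functions it draws.

**General max-id processes.** Brück [2] uses the following primitive.

> **(P1)** Given $t\in T$ and $c>0$, sample a PRM on $\{f(t)\ge c\}$.

His Theorem 2 samples $X$ exactly at $d$ given sites and approximates it from below elsewhere. His Theorem 3 shows that the expected cost is $d$ when the margins are continuous and atoms are generated in decreasing order. This extends the max-stable algorithm of Dombry, Engelke and Oesting [4]. Zhong, Huser and Opitz [17] independently gave a similar algorithm.

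**Gaussian-based max-stable fields.** If one Gaussian vector costs $c(d)$ operations, Liu, Blanchet, Dieker and Mikosch [11] achieve complexity $O(c(d)^{1+o(1)})$. They leave open how the cost of a sup-normalized spectral function compares with $c(d)$. Rejection samplers for that function are studied in [12].

**Whole paths.** Exact whole-path algorithms are known for max-stable processes with a given bounded spectral process [15], or with a given sampler for the sup-normalized one [13]. For Gaussian fields with suitable series expansions, [11] gives paths with a prescribed uniform error. See [14] for a survey. I know of no general whole-path algorithm, and of no lower bound matching the cost $d$.

### 1.2 New results

Fix a compact set $K\subset T$. A drawn function is returned as an element of $C(K)$. An algorithm may evaluate it, and may compute maxima and minima over compact sets of continuous functions formed from the drawn ones. For finite $K$ these operations are elementary.

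Let $\omega_f(r)=\max\{|f(s)-f(t)|:s,t\in K,\ \rho(s,t)\le r\}$. A *modulus* for $\mu$ is a positive function $\delta$ such that
$$\mu\big(\omega_f(\delta(a,b))>a\big)\le b\qquad(a,b>0). \tag{2}$$
Every $\mu$ has a modulus. Indeed, the sets $\{\omega_f(r)>a\}$ lie in $\{\max_Kf>a\}$, which has finite measure, and they decrease to $\emptyset$ as $r\downarrow0$.

**Theorem A (whole paths).** *Let $X$ be any continuous max-id process with vertex $0$. Suppose (P1) and a modulus are available.*

1. *If $\min_KX>0$ a.s., there is an algorithm that stops a.s. and returns finitely many functions whose maximum has exactly the law of $X$ in $C(K)$.*
2. *In general, fix $\varepsilon>0$ and $t_1,\dots,t_d\in K$. As in [2], also allow sampling the finite PRM on the union of those sets $\{f(t_i)>0\}$ for which $\mathbb P(X_{t_i}=0)>0$. Then there is an algorithm that stops a.s. and whose output $\hat X$ can be coupled with $X$ so that $\hat X\le X$, with equality at $t_1,\dots,t_d$ and on all of $\{t\in K:X_t>\varepsilon\}$.*

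Part 2 contains the conclusion of Brück's Theorem 2. Part 1 covers every continuous max-stable process with Fréchet margins.

To reduce the cost we use a two-site primitive.

> **(P2)** For $A=\{f(t)>b\}$ or $A=\{f(s)\le a,\ f(t)>b\}$, where $a,b>0$, evaluate $\mu(A)$ and draw from $\mu(\cdot\mid A)$.

These masses are determined by the bivariate distribution functions of $X$. In a Gaussian-based model, a draw consists of sampling a radial variable and two Gaussian values, followed by one Gaussian field conditioned on those two values.

When the marginal distribution functions $F_t$ are continuous, put $Y_t=-\log F_t(X_t)$. Each $Y_t$ is standard exponential.

**Theorem B (cost).** *Suppose all $F_t$ are continuous and (P2) is available.*

1. *The process can be sampled exactly at any $d$ sites of $K$ at expected cost $o(d)$, uniformly over the choice of sites.*
2. *Let $K\subset\mathbb R^m$, with the maximum norm. Suppose there are $\ell,p>0$ and $\gamma>m$ such that*
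$$\mathbb P(|Y_s-Y_t|\ge h)\le h^{-p}\big(|s-t|/\ell\big)^\gamma\qquad(s,t\in K,\ 0<h\le1). \tag{3}$$
*Then the whole path on $K$ can be sampled exactly at expected cost at most $C(m,p,\gamma)\,\mathcal N$. Here $\mathcal N$ is the number of closed cubes of the grid $\ell\mathbb Z^m$ that meet $K$. The same bound holds for any finite subset of $K$, whatever its size.*

By Markov's inequality, (3) follows from the Kolmogorov–Chentsov condition $\mathbb E|Y_s-Y_t|^p\le(|s-t|/\ell)^\gamma$. Section 4.4 verifies it for max-stable and non-max-stable families.

For Brown–Resnick fields, boundedness alone suffices. Let $W$ be a centered Gaussian field on any index set, with $\mathbb E\max_D|W|\le s_0$ for all finite $D$. Let $\zeta$ be a function with $|\zeta|\le b_0$. Put
$$V=e^{W+\zeta},\qquad Z=\max_{n\ge1}V^{(n)}/\Gamma_n,$$
where the $V^{(n)}$ are independent copies of $V$ and the $\Gamma_n$ are the arrivals of an independent unit Poisson process.

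**Theorem C (Brown–Resnick fields).** *Let $|D|=d$. After a one-time polynomial preprocessing of the covariance on $D$, the vector $Z|_D$ can be sampled exactly using $R$ copies of $W|_D$ and $O(dR)$ further operations, where*
$$\mathbb ER^k\le C(k,s_0,b_0)\qquad\text{for every }k\ge1.$$
*The sup-normalized spectral vector can be sampled exactly using a geometric number of copies, with mean at most $C(s_0,b_0)$.*

Since $c(d)\ge d$, both tasks cost $O(c(d))$ per sample. The algorithm of [11] needs no such preprocessing, and it also allows non-Poisson renewal arrivals, which we do not treat.

The next theorem shows that the modulus in Theorem A and the second site in Theorem B cannot be dropped. Let $\mathcal F$ be the class of exponent measures on $C_0(K)$ with unit Fréchet margins, that is, $\mu(f(t)>z)=1/z$.

A *one-site query* returns a fresh draw from $\mu(\cdot\mid f(t)=z)$ or from $\mu(\cdot\mid f(t)\in I)$. The algorithm chooses $t$, and either $z$ or an interval $I$ of finite positive mass. An *oracle* is a measurable version of these conditional laws. A *one-site algorithm* may be randomized and adaptive, but it accesses $\mu$ only through such queries. It is *exact on a class* if it stops a.s. with the correct output law for every oracle of every measure in the class.

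On $\mathcal F$, the algorithms of [2, 4, 17] are one-site algorithms. A call of (P1) that returns $n$ functions amounts to $n$ queries. Let $\tau$ denote the number of queries.

**Theorem D (lower bounds).** *Let $D\subset K$ have $d\ge2$ points. Consider one-site algorithms that are exact on $\mathcal F$.*

1. *If the output is the set of extremal functions at $D$ (the atoms attaining $X_t$ for some $t\in D$), then $\mathbb E_\mu\tau\ge d$ for every $\mu\in\mathcal F$.*
2. *If the output is only the vector $X|_D$, then $\mathbb E_\mu\tau\ge\frac12\lfloor d/2\rfloor$ for every $\mu\in\mathcal F$.*
3. *If $K$ is infinite, no such algorithm outputs the whole path.*
4. *The bounds in parts 1 and 2 still hold at $\mu$ if exactness is required only on one of the following subclasses.*
   - *(a) The measures with a given modulus $\delta(a,b)\le ab$, provided $\mu$ satisfies (2) with $b/2$ on the right.*
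   - *(b) The max-stable measures satisfying (3) with given $\ell$ and $p\ge\gamma$, provided $\mu$ is max-stable and satisfies (3) with some $\ell'>\ell$.*

Thus Brück's count $d$ is exactly optimal for one-site sampling of extremal functions. By parts 2 and 4(a), Theorem A cannot be strengthened to give finite expected cost on an infinite $K$. Section 7 shows that the upper bound $d$ extends to margins with atoms.

The proofs use Kolmogorov's chaining, the first-index rule for unions of Karp and Luby [9], and Bernoulli factories [10, 7]. The idea of locating finitely many rare exceptions among infinitely many candidates comes from the record-breaker method of [11]. Constants are not optimized.

## 2. Two lemmas on Poisson measures

Let $B_1,B_2,\dots$ be fixed sets of finite $\mu$-measure. An *exploration* goes through them in order. It decides whether to *open* $B_i$ as a measurable function of the configurations retained so far. Let $U$ be the union of the sets opened earlier.

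- In the *real run*, opening $B_i$ means sampling a fresh PRM on $B_i$ and retaining its atoms outside $U$.
- In the *ideal run*, it means retaining the atoms of the single PRM $N$ that lie in $B_i\setminus U$.

**Lemma 1.** *The sequence of decisions and retained configurations has the same law in both runs.*

*Proof.* Fix a pattern $w\in\{0,1\}^i$ of decisions, and let $U^w$ be the union of the sets it opens. In the ideal run, the event that the first $i$ decisions equal $w$ is determined by $N|_{U^w}$. So is the history on that event.

The restriction $N|_{U^w}$ is independent of $N|_{B_{i+1}\setminus U^w}$. Hence, given the history, opening $B_{i+1}$ yields a PRM on $B_{i+1}\setminus U^w$. The real run has the same transition law, and induction on $i$ finishes the proof. ∎

We may therefore analyze the ideal run. Write $\hat X$ for the maximum of the retained functions, with $\max\emptyset=0$. Then $\hat X\le X$. Each sampler uses fresh randomness, so the expected cost of the real run is
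$$\sum_i\mathbb P(B_i\text{ is opened})\cdot\mathbb E[\text{cost of sampling a PRM on }B_i]. \tag{4}$$

**Lemma 2.** *Let $B\subset\bigcup_{i\ge1}A_i$, where $\mu(A_i)\le b_i$ and $M=\sum_ib_i<\infty$. The following procedure samples a PRM on $B$ at expected cost at most $M$.*

*Draw a Poisson$(M)$ number of independent indices with probabilities $b_i/M$. For each drawn index $i$, with probability $\mu(A_i)/b_i$, draw $f\sim\mu(\cdot\mid A_i)$. Keep $f$ if $f\in B\setminus\bigcup_{k<i}A_k$.*

*Proof.* By Poisson splitting and thinning, the functions drawn with index $i$ form a PRM on $A_i$, independently over $i$. The sets $(B\cap A_i)\setminus\bigcup_{k<i}A_k$ partition $B$. ∎

## 3. Proof of Theorem A

We use Huber's linear Bernoulli factory [7, Theorem 1]. Given $C>1$ and independent coins of unknown bias $p\le1/(2C)$, it produces a coin of bias $Cp$, using at most $19C$ flips on average.

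Fix $u>0$. Steps 1 and 2 construct a sampler for a PRM on $B=\{\max_Kf>u\}$.

**Step 1: a decomposition with summable known bounds.** For $n\ge1$ put
$$u_n=(1-2^{-n})u,\qquad \delta_n=\min\{1/n,\ \delta(2^{-n-1}u,\,2^{-n-2})\}.$$
Let $D_n$ be a finite $\delta_n$-net of $K$, and put $A_n=\{\max_{D_n}f\ge u_n\}$. By continuity of $f$, we have $B\subset\bigcup_nA_n$.

Suppose $f\in A_{n+1}\setminus A_n$. Then $f(t)\ge u_{n+1}$ at some $t\in K$, while $f(s)<u_n$ at some $s\in D_n$ within distance $\delta_n$ of $t$. Hence $\omega_f(\delta_n)>2^{-n-1}u$, and (2) gives
$$\mu(A_{n+1}\setminus A_n)\le2^{-n-2}. \tag{5}$$

Partition $B$ into the sets $E_n=(B\cap A_{n+1})\setminus\bigcup_{1\le k\le n}A_k$, for $n\ge0$. A PRM on $E_n$ takes finitely many calls of (P1). Call (P1) at level $u_{n+1}$ at each site of $D_{n+1}$ in turn. Keep the atoms that lie in $E_n$ and are below $u_{n+1}$ at all earlier sites.

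**Step 2: skipping all but finitely many pieces.** For $n\ge1$, let $p_n=1-e^{-\mu(E_n)}$ and $r_n=1-e^{-2^{-n}}$. We have $r_n\ge2^{-n-1}$, so (5) gives $p_n\le r_n/2$. The number $p_n$ is unknown. However, we can flip a $p_n$-coin by sampling a PRM on $E_n$ and checking whether it is nonempty.

Sample the PRM on $E_0$ directly. Then draw a Poisson$(1)$ number of independent indices, each equal to $n\ge1$ with probability $2^{-n}$. Call $n$ *selected* if it occurs. Finitely many indices are selected, and the selection events are independent with probabilities $r_n$.

For each selected $n$, use the factory to flip a $(p_n/r_n)$-coin. On success, sample fresh PRMs on $E_n$ until one is nonempty, and keep that one. For every other $n\ge1$, keep the empty configuration.

The configurations kept for different $n$ are independent. The $n$-th is nonempty with probability $p_n$, and it then has the law of a PRM on $E_n$ conditioned to be nonempty. Their superposition is therefore a PRM on $B$. Each loop stops a.s., because success has probability zero when $p_n=0$.

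**Step 3: lowering the level.** Open the sets $B_j=\{\max_Kf>2^{-j}\}$ for $j=1,2,\dots$. In the ideal run, after stage $j$ every unrevealed atom is at most $2^{-j}$ on $K$. Thus
$$\hat X_t=X_t\qquad\text{whenever }t\in K\text{ and }X_t>2^{-j}.$$

For part 1, stop when $\min_K\hat X>2^{-j}$. This happens exactly when $\min_KX>2^{-j}$, and then $\hat X=X$ on $K$.

For part 2, first open the additional set in the statement. This determines $X_{t_i}$ at each site with $\mathbb P(X_{t_i}=0)>0$. Stop when $2^{-j}\le\varepsilon$ and $\hat X_{t_i}>2^{-j}$ at all the remaining sites $t_i$. This happens a.s., since $X$ is a.s. positive at those sites. Lemma 1 completes the proof. ∎

**The positivity condition.** Some condition is needed in part 1. Suppose $\mu$ gives unit mass to each of infinitely many bumps in $K$, with disjoint supports and heights tending to $0$. Then $X$ is a.s. not a finite maximum of atoms.

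For max-stable $X$ with Fréchet margins, positivity is a known fact with a short proof. By continuity, every $t$ has a neighborhood $O$ with $\mu(\inf_Of>0)>0$. This set is a cone, so by homogeneity it has infinite measure and a.s. contains an atom. Finitely many such neighborhoods cover $K$.

## 4. Proof of Theorem B

### 4.1 The exponential scale

The map $(t,z)\mapsto F_t(z)$ is jointly continuous. Indeed, if $t_n\to t$ and $z_n\to z$, then $X_{t_n}-z_n\to X_t-z$ a.s., and the limit has no atom at $0$.

Consequently $Y$, $\hat Y_t=-\log F_t(\hat X_t)$ and $g_f(t)=-\log F_t(f(t))$ are continuous functions of $t$ with values in $[0,\infty]$. Also $\hat Y\ge Y$.

For $y>0$, let $z_t(y)\in(0,\infty)$ be the largest $z$ with $F_t(z)=e^{-y}$. Then
$$\{g_f(t)<y\}=\{f(t)>z_t(y)\},\qquad\mu(g_f(t)<y)=y.$$
So (P2) applies to the sets $\{g_f(t)<b\}$ and $\{g_f(s)\ge a,\ g_f(t)<b\}$.

**Lemma 3.** *For $0<b<a$,*
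$$\mu\big(g_f(s)\ge a,\ g_f(t)<b\big)\le(1+b)\,e^a\,\mathbb P(|Y_s-Y_t|\ge a-b).$$

*Proof.* Call the set $A$ and its mass $\lambda$, so that $\lambda\le b$. The set $\{g_f(s)<a\}$ has mass $a$ and is disjoint from $A$. If $N$ has no atom in that set and at least one atom in $A$, then $Y_s\ge a$ and $Y_t<b$. Therefore
$$e^{-a}(1-e^{-\lambda})\le\mathbb P(|Y_s-Y_t|\ge a-b).$$
Now use $\lambda\le(1+\lambda)(1-e^{-\lambda})$. ∎

### 4.2 Proof of part 2

A *cube of generation $n$* is a closed cube of the grid $2^{-n}\ell\mathbb Z^m$ that meets $K$. Choose a point $t_Q\in Q\cap K$ in each cube $Q$, and write $Q^-$ for the parent of $Q$. Put
$$n_j=\Big\lceil\frac{j}{\gamma\log2}\Big\rceil,\qquad\theta=2^{-(\gamma-m)/(2p)},\qquad h_k=\theta^{k-1}-\theta^k\quad(k\ge1).$$
Then $\sum_kh_k=1$ and $2^{-\gamma n_j}\le e^{-j}$. There are at most $2^m\mathcal Ne^{jm/\gamma}$ cubes of generation $n_j$.

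**The algorithm.** At the start of stage $j=1,2,\dots$, call a cube $Q$ of generation $n_j$ *active* if $\max_{Q\cap K}\hat Y\ge j-1$. If no cube is active, return $\hat X$. Otherwise, for each active $Q$, open
$$B_{j,Q}=\Big\{f:\min_{Q\cap K}g_f<j\Big\}.$$

**Correctness.** We claim that in the ideal run, after stage $j$,
$$\hat X_t=X_t\qquad\text{for all }t\in K\text{ with }Y_t<j. \tag{6}$$
The claim is vacuous for $j=0$. For the induction step, only points with $j-1\le Y_t<j$ need attention. At such a point $\hat Y_t\ge j-1$, so any cube $Q$ of generation $n_j$ containing $t$ is active. Also $X_t>0$, so some atom $f$ attains $X_t$. This atom has $g_f(t)=Y_t<j$, so it lies in $B_{j,Q}$ and is revealed. This proves (6).

By (6) at stage $j-1$, a cube is active at stage $j$ exactly when $\max_{Q\cap K}Y\ge j-1$. If no cube is active, then $\hat X=X$ on $K$.

**Increments.** Fix $Q$ of generation $n_j$, and let $P$ be a descendant of $Q$ at depth $k\ge1$. Then $|t_P-t_{P^-}|\le2^{-(n_j+k-1)}\ell$, and (3) gives
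$$\mathbb P\big(|Y_{t_P}-Y_{t_{P^-}}|\ge h_k\big)\le\pi_{j,k}:=e^{-j}h_k^{-p}2^{-\gamma(k-1)}.$$
There are at most $2^{mk}$ descendants at depth $k$. Summing a geometric series,
$$\sum_{k\ge1}2^{mk}\pi_{j,k}=Se^{-j},\qquad S=\frac{2^m(1-\theta)^{-p}}{1-2^{-(\gamma-m)/2}}. \tag{7}$$
Each $t\in Q\cap K$ lies in a chain $Q=Q_0\supset Q_1\supset\cdots$ of successive descendants, and $t_{Q_k}\to t$.

**The probability of being active.** Suppose that for every $k$, all the increments at depth $k$ are smaller than $h_k$. Following chains and using continuity gives $\max_{Q\cap K}Y\le Y_{t_Q}+1$. Hence, by (7),
$$\mathbb P(Q\text{ is active at stage }j)\le\mathbb P(Y_{t_Q}\ge j-2)+Se^{-j}\le(e^2+S)e^{-j}. \tag{8}$$

**The cost of opening a cube.** Put $y_k=j+\theta^k$ for $k\ge0$. Consider the set $A_Q=\{g_f(t_Q)<y_0\}$ and, for each descendant $P$ at depth $k\ge1$, the set
$$A_P=\{g_f(t_{P^-})\ge y_{k-1},\ g_f(t_P)<y_k\}.$$
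These sets cover $B_{j,Q}$. Indeed, suppose $g_f(t)<j$ with $t\in Q\cap K$. Along a chain converging to $t$ there is a first $k$ with $g_f(t_{Q_k})<y_k$, and then $f\in A_{Q_k}$.

We have $\mu(A_Q)=j+1$. Since $y_{k-1}-y_k=h_k$, Lemma 3 gives $\mu(A_P)\le(j+2)e^{j+1}\pi_{j,k}$.

Apply Lemma 2 with these bounds, listing the sets by depth. At depth $k$ we list all $2^{mk}$ dyadic subcubes, assigning the empty set to those that miss $K$. A non-root index is then drawn by choosing a geometric depth and a uniform subcube. By (7), opening $B_{j,Q}$ has expected cost at most
$$j+1+(j+2)eS\le(j+2)(1+eS). \tag{9}$$

**Summation.** By (4), (8) and (9), the expected total cost is at most
$$\mathcal N\,2^m(e^2+S)(1+eS)\sum_{j\ge1}(j+2)\,e^{-(1-m/\gamma)j}.$$
The series converges because $\gamma>m$. The same expression bounds the expected number of mass evaluations and the expected total number of active cubes. In particular, the algorithm stops a.s.

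For a finite subset of $K$, apply the result with that subset in place of $K$. ∎

### 4.3 Proof of part 1

Put
$$\eta(r)=\sup\{\mathbb P(|Y_s-Y_t|\ge1):s,t\in K,\ \rho(s,t)\le r\}.$$
The process $Y$ is continuous, each $Y_t$ is a.s. finite, and $K$ is compact. Hence $\eta(r)\to0$ as $r\downarrow0$.

Let $D\subset K$ have $d$ points. Fix an integer $J\ge1$ and $r>0$. Choose a maximal $r$-separated subset $D'\subset D$. Its size is at most a constant $n(K,r)$. Assign to each $t\in D$ a point $t'\in D'$ within distance $r$.

First open $\{\min_Dg_f<J\}$. This set is covered by the sets $\{g_f(s)<J+1\}$ for $s\in D'$, together with the sets $\{g_f(t')\ge J+1,\ g_f(t)<J\}$ for $t\in D$.

Then, at stages $j=J+1,J+2,\dots$, open $\{g_f(t)<j\}$ for each $t\in D$ with $\hat Y_t\ge j-1$. Stop when there is no such $t$.

The invariant (6) holds on $D$ for $j\ge J$, by the same argument. So the algorithm stops a.s., its output is exact, and site $t$ is treated at stage $j$ with probability $e^{1-j}$. By Lemmas 2 and 3,
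$$\frac{\mathbb E[\text{cost}]}{d}\le\frac{(J+1)\,n(K,r)}{d}+(J+1)e^{J+1}\eta(r)+\sum_{j>J}je^{1-j}.$$
The right side can be made arbitrarily small by choosing $J$ large, then $r$ small, then $d$ large. ∎

### 4.4 Examples

Let $W$ be a continuous centered Gaussian field on $\mathbb R^m$. Assume $\operatorname{Var}(W_s-W_t)\le c|s-t|^{2\alpha}$ for $|s-t|\le1$, with $\alpha>0$. Condition (3) holds, with constants independent of $K$, in both of the following cases.

**(a) Brown–Resnick processes.** The atoms are $f=rV$, where $V=e^{W-\operatorname{Var}(W)/2}$ and $r$ has intensity $r^{-2}dr$.

**(b) Gaussian location mixtures, on the exponentiated scale.** The atoms are $f=re^W$, where $W$ has constant variance and $r$ has an infinite intensity $\kappa$ with finite tails $\bar\kappa(r)=\kappa((r,\infty))$. We assume that $x\mapsto\log(1+\bar\kappa(e^x))$ is $c_0$-Lipschitz. This includes the non-max-stable radial measures of [8],
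$$\bar\kappa(r)=r^{-\beta}e^{-\nu(r^\beta-1)/\beta},\qquad\beta,\nu>0,$$
for which one can take $c_0=\beta+\nu e^{\nu/\beta}$.

*Proof.* If the atom $f$ attains $X_t$, then $X_t/X_s\le f(t)/f(s)$. The Mecke formula therefore gives
$$\mathbb E\Big(\log\frac{X_t}{X_s}\Big)_+^k\le\int\Big|\log\frac{f(t)}{f(s)}\Big|^kF_t(f(t))\,\mu(df). \tag{10}$$

In case (a), the right side is $\mathbb E[V_t|\log(V_t/V_s)|^k]=\mathbb E|vG+v^2/2|^k$, where $G$ is standard normal and $v^2=\operatorname{Var}(W_s-W_t)$.

In case (b), put $\Lambda(z)=-\log F_t(z)=\mathbb E\bar\kappa(ze^{-W_t})$. Since $\mathbb P(W_t\ge0)\ge1/2$, we have $\bar\kappa\le2\Lambda$. Hence $\mathbb E\bar\kappa(X_t)\le2\mathbb EY_t=2$, and
$$\int F_t(re^w)\,\kappa(dr)=\mathbb E\bar\kappa(X_te^{-w})\le3e^{c_0|w|}.$$
So the right side of (10) is at most $3\,\mathbb E[|W_s-W_t|^ke^{c_0|W_t|}]$.

In both cases it follows that $\mathbb E|\log X_s-\log X_t|^k\le C_k|s-t|^{k\alpha}$ for all $k$ and $|s-t|\le1$.

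Moreover $Y_t=\Lambda(X_t)$, and $x\mapsto\log(1+\Lambda(e^x))$ is $c_0$-Lipschitz. In case (a) this holds with $\Lambda(z)=1/z$ and $c_0=1$. Thus
$$|Y_s-Y_t|\le c_0(1+Y_s+Y_t)\,|\log X_s-\log X_t|.$$
Cauchy–Schwarz gives $\mathbb E|Y_s-Y_t|^p\le C'_p|s-t|^{p\alpha}$ for $|s-t|\le1$. Take $p>m/\alpha$, $\gamma=p\alpha$, and $\ell\le1$ small enough. For $|s-t|\ge\ell$, condition (3) is trivial. ∎

## 5. Proof of Theorem C

We use Talagrand's majorizing measure theorem [16], in the constructive form of Borst, Dadush, Olver and Sinha [1]:

> There is a universal constant $L$ with the following property. For a centered Gaussian vector $(W_t)_{t\in D}$ with distinct coordinates, one can compute in polynomial time a rooted spanning tree on $D$ and edge labels $p_e\in(0,1/2]$, with $\sum_ep_e\le1/2$, such that every path starting at the root satisfies
> $$\sum_{e\in\text{path}}\sigma_e\sqrt{\log(1/p_e)}\le L\,\mathbb E\max_DW.$$
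> Here $\sigma_e$ is the standard deviation of the increment of $W$ along $e$.

Merge coordinates of $W$ that are a.s. equal, and compute this tree. Unless the root value is a.s. zero, add an edge from an auxiliary vertex with value $0$ to the root, with label $1/2$. There are now at most $d$ edges, and $\sum_ep_e\le1$.

Let $G_e$ be the increment along $e$ divided by $\sigma_e$. Let $\mathcal P_t$ be the path leading to $t$, so that $W_t=\sum_{e\in\mathcal P_t}\sigma_eG_e$. Put
$$a_e=\sqrt{2\log(1/p_e)}>1,\qquad\Delta=\max_{t\in D}\sum_{e\in\mathcal P_t}\sigma_ea_e.$$
Since $\operatorname{Var}W_t\le\pi s_0^2/2$, we have $\Delta\le L's_0$ for a universal $L'$.

**An envelope.** Let $\xi=\max_e(G_e-a_e)_+$. For every $t\in D$,
$$W_t\le\sum_{e\in\mathcal P_t}\sigma_e(a_e+\xi)\le\Delta(1+\xi).$$
If $\xi>0$, the edge attaining $\xi$ satisfies $\Delta\xi\le(\Delta+a_e)(G_e-a_e)$. Hence, in all cases,
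$$\max_DV\le H:=\exp(b_0+\Delta)\Big(1+\sum_e\exp\big((\Delta+a_e)(G_e-a_e)\big)\Big).$$
The summand for $e$ has mean $\exp((\Delta^2-a_e^2)/2)=p_e\exp(\Delta^2/2)$. Therefore
$$\bar H:=\mathbb EH=\exp(b_0+\Delta)\Big(1+\exp(\Delta^2/2)\sum_ep_e\Big)\le C(s_0,b_0).$$

Let $\tilde{\mathbb P}=(H/\bar H)\,\mathbb P$. Under $\tilde{\mathbb P}$, the vector $W|_D$ is a mixture of Gaussian vectors with the original covariance. The component with mean $0$ has weight proportional to $1$. For each $e$, the component with mean $(\Delta+a_e)\operatorname{Cov}(W,G_e)$ has weight proportional to $p_e\exp(\Delta^2/2)$. A draw from $\tilde{\mathbb P}$, including the evaluation of $H$, thus takes one copy of $W|_D$ and $O(d)$ further operations.

**The sup-normalized spectral vector.** This is $V/\max_DV$ under the law proportional to $(\max_DV)\,\mathbb P$. Draw from $\tilde{\mathbb P}$ and accept with probability $\max_DV/H$. The overall acceptance probability is $\mathbb E\max_DV/\bar H\ge e^{-b_0}/\bar H$, as required.

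**The field.** We change the spectral representation, as in [3, 13], and apply Schlather's stopping rule [15]. Let $\tilde V=\bar HV/H$ under $\tilde{\mathbb P}$. For all positive $(z_t)_{t\in D}$,
$$\tilde{\mathbb E}\max_t(\tilde V_t/z_t)=\mathbb E\max_t(V_t/z_t).$$
So $\tilde V$ is a spectral vector for $Z|_D$, and $\tilde V\le\bar H$.

Put $Z^{[n]}=\max_{i\le n}\tilde V^{(i)}/\Gamma_i$. Let $R$ be the first $n$ with $\bar H/\Gamma_{n+1}\le\min_DZ^{[n]}$. No later term changes the maximum, so $Z^{[R]}$ is an exact sample.

If $R>n$, then $\min_DZ^{[\infty]}\le\bar H/\Gamma_{n+1}$. Hence
$$\mathbb P(R>n)\le\mathbb P(\Gamma_{n+1}\le n/2)+\mathbb P\big(\bar H/\min_DZ\ge n/2\big).$$
The first term decays exponentially in $n$. For the second, the original representation gives
$$1/\min_DZ\le\Gamma_1\exp\big(b_0+\max_D|W^{(1)}|\big).$$
By Gaussian concentration, every moment of the right side is bounded in terms of its order, $s_0$ and $b_0$. The same therefore holds for $R$. ∎

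## 6. Proof of Theorem D

**A coupling.** Let $\mu,\sigma\in\mathcal F$, and put $\mu_\epsilon=(1-\epsilon)\mu+\epsilon\sigma$. The measures have the same margins. So we obtain an oracle for $\mu_\epsilon$ by answering each query from $\sigma$ with probability $\epsilon$, and from $\mu$ otherwise.

Couple the runs on $\mu$ and $\mu_\epsilon$ so that they agree until the first replaced answer. Given the run on $\mu$, the two runs coincide with probability at least $(1-\epsilon)^\tau\ge1-\epsilon\tau$. Hence, for every event $\mathcal A$ about the output,
$$\mathbb P_{\mu_\epsilon}(\mathcal A)\le\mathbb P_\mu(\mathcal A)+\epsilon\,\mathbb E_\mu\tau. \tag{11}$$

**The perturbation.** Let $S_1,\dots,S_n$ be disjoint nonempty subsets of $D$. Normalize the functions $\prod_{l\ne k}\operatorname{dist}(\cdot,S_l)$ so that they sum to $1$. This gives a Lipschitz partition of unity $\psi_1,\dots,\psi_n$ on $K$, with $\psi_k=1$ on $S_k$.

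Fix a Lipschitz function $w:K\to[1/2,1]$ that is injective on $D$. For $\eta\in(0,1)$ put
$$\phi_0=\eta w,\qquad\phi_k=(1-\eta w)\big((1-\eta)\psi_k+\eta/n\big)\quad(1\le k\le n).$$
These functions are positive and Lipschitz, and they sum to $1$. Also $\phi_k\ge(1-\eta)^2$ on $S_k$. Define
$$\sigma=\sum_{k=0}^n\int_0^\infty\delta_{z\phi_k}\,z^{-2}dz\in\mathcal F.$$

Realize a PRM with intensity $\mu_\epsilon$ as a thinning of $N$ plus an independent PRM with intensity $\epsilon\sigma$. The largest added atom of type $k$ is $\epsilon\phi_k/\xi_k$, where $\xi_0,\dots,\xi_n$ are independent standard exponential variables.

Let $Y=1/X$ be computed from the unthinned $N$. Put $M=\max_DY$ and $c_k=\min_{t\in S_k}\phi_k(t)Y_t$. For $1\le k\le n$ define
$$\Omega_k=\{\xi_k<\epsilon c_k,\ \ \xi_l>\epsilon M\text{ for all }l\ne k\}.$$
These events are disjoint, because $c_k\le M$.

On $\Omega_k$, at every $t\in S_k$, the atom $\epsilon\phi_k/\xi_k$ exceeds $X_t$, while every other atom is at most $X_t$. So this atom attains the maximum throughout $S_k$.

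As $\epsilon\downarrow0$, we have $\mathbb P(\Omega_k\mid N)/\epsilon\to c_k$. Fatou's lemma gives
$$\liminf_{\epsilon\downarrow0}\frac1\epsilon\,\mathbb P\Big(\bigcup_k\Omega_k\Big)\ge(1-\eta)^2\sum_{k=1}^n\mathbb E\min_{S_k}Y. \tag{12}$$

**Part 1.** Take the $d$ singletons $S_k=\{t_k\}$. Let $\mathcal A$ be the event that the output contains a positive multiple of one of $\phi_1,\dots,\phi_d$.

For $l\ne k$, the ratio $\phi_k(t_l)/\phi_k(t_k)$ is a nonconstant rational function of $\eta$. So each ray arises from only finitely many $\eta$. The $\sigma$-finite measure $\mu$ charges only countably many rays. Therefore $\mathbb P_\mu(\mathcal A)=0$ for all but countably many $\eta$.

By exactness, $\mathbb P_{\mu_\epsilon}(\mathcal A)\ge\mathbb P(\bigcup_k\Omega_k)$. Now (11) and (12) give $\mathbb E_\mu\tau\ge(1-\eta)^2d$. Let $\eta\downarrow0$ outside the exceptional set.

**Part 2.** Take $\lfloor d/2\rfloor$ disjoint pairs $S_k=\{s_k,t_k\}$. Let $\mathcal A$ be the event that the output vector $x$ satisfies
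$$\frac{x_{s_k}}{x_{t_k}}=\frac{1-\eta w(s_k)}{1-\eta w(t_k)}\qquad\text{for some }k.$$
The right side is injective in $\eta$, so $\mathbb P_\mu(\mathcal A)=0$ for all but countably many $\eta$. It also equals $\phi_k(s_k)/\phi_k(t_k)$, so $\mathbb P_{\mu_\epsilon}(\mathcal A)\ge\mathbb P(\bigcup_k\Omega_k)$.

Subadditivity of $\mu$ gives $\mathbb P(\min_{S_k}Y>y)\ge e^{-2y}$. Hence $\mathbb E\min_{S_k}Y\ge1/2$, and we conclude as in part 1.

**Part 3.** Suppose such an algorithm exists, and fix $\mu\in\mathcal F$. Choose $q$ and $z$ so that, with probability $c>0$, the algorithm makes at most $q$ queries and outputs a path bounded by $z$.

Use the perturbation with $d$ singletons and $\epsilon=\eta=1/2$. By the coupling, the output under $\mu_{1/2}$ is bounded by $z$ with probability at least $2^{-q}c$. On the other hand, $\mu_{1/2}(\max_Kf>z)\ge d/(8z)$, so the correct probability is at most $e^{-d/(8z)}$. This is a contradiction for large $d$.

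**Part 4.** The proofs of parts 1 and 2 use exactness only at $\mu$ and at $\mu_\epsilon$ for small $\epsilon$, with $\sigma$ fixed. It suffices to show that these measures lie in the subclass.

*(a)* We have
$$\sigma\big(\omega_f(\delta(a,b))>a\big)=\frac1a\sum_k\omega_{\phi_k}(\delta(a,b))\le b\sum_k\operatorname{Lip}(\phi_k).$$
So $\mu_\epsilon$ satisfies (2) once $\epsilon\sum_k\operatorname{Lip}(\phi_k)\le1/2$.

*(b)* The measure $\mu_\epsilon$ is max-stable. Its process on the exponential scale can be written as
$$Y^\epsilon=\min\{Y/(1-\epsilon),\ Y'/\epsilon\},\qquad Y'=\min_k\xi_k/\phi_k.$$
The function $\log Y'$ is $\lambda$-Lipschitz for a deterministic $\lambda>0$.

Let $0<|s-t|\le\ell$ and $0<h\le1$, and suppose $Y^\epsilon_s-Y^\epsilon_t\ge h$. If the first term attains the minimum at $t$, then $|Y_s-Y_t|\ge(1-\epsilon)h$. Otherwise the second term attains it, and $Y^\epsilon_t\ge h/(e^{\lambda|s-t|}-1)$.

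The two terms at $t$ are independent exponential variables with rates $1-\epsilon$ and $\epsilon$. So the second case has probability at most
$$\epsilon\exp\Big(-\frac h{e^{\lambda|s-t|}-1}\Big)\le C\epsilon\,(|s-t|/h)^\gamma,$$
where $C=C(\lambda,\ell,\gamma)$. Exchanging $s$ and $t$, and using $p\ge\gamma$, we obtain
$$\mathbb P(|Y^\epsilon_s-Y^\epsilon_t|\ge h)\le h^{-p}|s-t|^\gamma\big((1-\epsilon)^{-p}(\ell')^{-\gamma}+2C\epsilon\big).$$
The last factor is below $\ell^{-\gamma}$ for small $\epsilon$. For $|s-t|>\ell$, condition (3) is trivial. ∎

## 7. Margins with atoms

When the margins have atoms, the expected cost in Brück's Theorem 3 includes every function that ties for a maximum. It is unbounded over the class of models, even for $d=1$. A randomized probability integral transform removes this loss.

**Proposition E.** *For arbitrary known margins, $(X_{t_1},\dots,X_{t_d})$ can be sampled exactly with at most $d$ one-site queries on average.*

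*Proof.* Put
$$\Lambda_i(z)=\mu(f(t_i)>z),\qquad m_i=\Lambda_i(0),\qquad q_i(y)=\inf\{z\ge0:\Lambda_i(z)\le y\}.$$
Give each atom independent uniform marks $U_1,\dots,U_d$. If $z=f(t_i)>0$, set
$$y_i=\Lambda_i(z)+U_i\big(\Lambda_i(z-)-\Lambda_i(z)\big).$$
If $f(t_i)=0$, set $y_i=\infty$. The finite values of $y_i$ have Lebesgue intensity on $(0,m_i)$, and $f(t_i)=q_i(y_i)$ almost everywhere.

For each $i$ with $m_i<\infty$, add independent dummy atoms. Their coordinate $y_i$ has Lebesgue intensity on $(m_i,\infty)$, and their other coordinates are infinite.

The nonzero vectors $(1/y_i)_{i\le d}$ now form a PRM whose maximum $X'$ has unit Fréchet margins. Since $q_i$ is nonincreasing and vanishes beyond $m_i$, we have $X_{t_i}=q_i(1/X'_i)$.

A query $y_i=y$ for this PRM is free if $y>m_i$. Otherwise it takes one draw from $\mu(\cdot\mid f(t_i)=q_i(y))$ and fresh uniform marks. By [2, Theorem 3], $X'$ can be sampled with $d$ such queries on average. ∎
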